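\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cont}{\mathfrak c}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\gl}{\mathfrak g}
\newcommand{\GG}{\mathcal G}
\newcommand{\Lin}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\hF}{\widehat F}
\newcommand{\comp}[1]{#1^{\wedge}_{R}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
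\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Surfaces, deformations and $\Q$-bad spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a connected CW complex with finitely generated fundamental
group $\pi$. Suppose that the trivial representation of $\pi$ has a
formal deformation with non-solvable image, or that $\pi$ acts on a
formal $n$-disc, tangentially to the identity, with $N$-jet groups whose
dimension is not $O(N^{n-1})$. We show that, for every subring
$R\subseteq\Q$, the Bousfield--Kan $R$-completion of $X$ carries
$2^{\aleph_0}$ classes in $H_2(-;\Q)$ that are independent modulo those
of $X$. Hence $X$ is $R$-bad. This applies to Torelli groups, to the
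groups $\mathrm{IA}_m$, and to all non-abelian groups of formal
diffeomorphisms of the line tangent to the identity.
\end{abstract}

\maketitle

\section{Completion, deformations, and the main theorem}
\label{sec:result}

Let $R$ be a subring of $\Q$. Bousfield and Kan \cite{BK} attach to every
space $X$ a natural map $\eta_X:X\to\comp X$, its $R$-completion. The
space $X$ is \emph{$R$-good} when $\eta_X$ is an $R$-homology
equivalence, and \emph{$R$-bad} when it is not. Nilpotent spaces are good.
Since $H_*(-;\Q)=H_*(-;R)\otimes\Q$, badness may be detected in rational
homology.

The group-theoretic counterpart is the completion
\[
 \widehat\pi_R=\varprojlim_k\,(\pi/\gamma_k\pi)\otimes R,
\]
where $\gamma_k$ denotes the lower central series. For finitely generated
$\pi$, it agrees with Bousfield's $HR$-localization exactly when
$H_2(\pi;R)\to H_2(\widehat\pi_R;R)$ is onto \cite{Bousfield}. Bousfield
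asked whether this holds for all finitely presented groups when $R=\Q$
\cite[Problem~4.10]{Bousfield}, and Ivanov asked for a description of the
groups for which it holds \cite{Ivanov}.

The answer is positive for finitely presented metabelian groups
\cite{IMmetabelian} and for finitely generated solvable groups of finite
Pr\"ufer rank \cite{Ivanov}. Ivanov and Mikhailov showed that it is
negative for non-cyclic free groups, so that $S^1\vee S^1$ is $\Q$-bad
\cite{IM}. For $R=\Z$, the second homology of a completed free group has
now been determined \cite{IIKM}. Golub proved that $A\vee X$ is $\Q$-bad
whenever $H_1(A;\Q)\neq0$ and $X$ is not rationally acyclic \cite{Golub}.

The proofs in \cite{IM,Golub} map the completion to a lamplighter object
$\Q\ltimes\Q[[t]]$ whose homology can be computed by hand. Many natural
groups have no such quotient. We give a method that needs neither a
solvable quotient nor a computation of the homology of the target.

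Throughout, $H_*(-)=H_*(-;\Q)$, all groups are discrete when their
homology is taken, and $\cont=2^{\aleph_0}$. Put
$\OO=\C[[x_1,\ldots,x_n]]$, with maximal ideal $\mm$, and
\begin{align*}
 \Lin&=\{g\in\GL_r(\OO):g\equiv1\bmod\mm\},\\
 \DD&=\{g\in\Aut_\C(\OO):g(x_i)\equiv x_i\bmod\mm^2\text{ for all }i\}.
\end{align*}
A homomorphism to $\Lin$ is a formal deformation of the trivial
representation, and $\DD$ is the group of formal diffeomorphisms tangent
to the identity. For $\Gamma\subseteq\DD$, let $h_\Gamma(N)$ be the
dimension of the Zariski closure of its image in $\Aut(\OO/\mm^N)$. Thus
$h_\DD(N)$ has order $N^n$. We call $\Gamma$ \emph{thick} if
$h_\Gamma(N)$ is not $O(N^{n-1})$.

\begin{theorem}\label{thm:main}
Let $X$ be a connected based CW complex, and let $\rho:\pi_1X\to\GG$ be a
homomorphism with countable image. Assume that either
\begin{enumerate}
\item[(i)] $\GG=\Lin$ and the image of $\rho$ is not solvable, or
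\item[(ii)] $\GG=\DD$ and the image of $\rho$ contains a finitely
generated thick subgroup.
\end{enumerate}
Then, for every subring $R\subseteq\Q$,
\begin{equation}\label{eq:main}
 \dim_\Q\coker\bigl(H_2(X)\longrightarrow H_2(\comp X)\bigr)\geq\cont,
\end{equation}
and $X$ is $R$-bad. If $\pi=\pi_1X$ is finitely generated, then also
\begin{equation}\label{eq:groups}
 \dim_\Q\coker\bigl(H_2(\pi)\longrightarrow H_2(\widehat\pi_R)\bigr)=\cont,
\end{equation}
so $\widehat\pi_R$ is not the $HR$-localization of $\pi$.
\end{theorem}

\begin{corollary}[Representation varieties]\label{cor:variety}
Let $\pi$ be finitely generated. Suppose that an irreducible component of
$\Hom(\pi,\GL_r(\C))$ contains both the trivial representation and a
representation with non-solvable image. Then \eqref{eq:groups} holds, and
every connected CW complex with fundamental group $\pi$ is $R$-bad for
all $R\subseteq\Q$.
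\end{corollary}

\begin{proof}
Let $A$ be the coordinate ring of the component. The tautological
representation $\pi\to\GL_r(A)$ has non-solvable image, as one of its
specializations does. Resolve the singularities of the component and
complete at a point above the trivial representation. This embeds $A$ in
a power-series ring $\OO$ and places us in case~(i).
\end{proof}

\begin{corollary}[Diffeomorphisms of the line]\label{cor:line}
Let $n=1$ and let $\Gamma\subseteq\DD$ be countable. Then $K(\Gamma,1)$ is
$R$-good if and only if $\Gamma$ is abelian.
\end{corollary}

\begin{proof}
If $\Gamma$ is abelian, the space is nilpotent. Otherwise choose two
non-commuting elements. The span of their logarithms contains vector
fields $\xi$, $\zeta$ vanishing to orders $2\leq a<b$. The field
$\operatorname{ad}_\xi^j\zeta$ has order $b+j(a-1)$. These orders are
distinct, so the two elements generate a group with unbounded $h(N)$,
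that is, a thick group.
\end{proof}

For linear congruence groups, Theorem~\ref{thm:main} says that a positive
answer to Bousfield's question forces solvability. Section~\ref{sec:examples}
shows that this hypothesis cannot be dropped, and that the growth
threshold in (ii) is attained in the plane. The theorem is not a complete
description of the good groups. In particular, it does not decide the
case of non-solvable subgroups of $\DD$ that are not thick when $n\geq2$.

Here is an outline of the proof. Let $\hF$ be the pronilpotent completion
of a free group mapping to $\pi_1X$. Solving one commutator equation
gives a family \eqref{eq:surfaces} of closed surfaces in $K(\hF,1)$, in
which more than half of the generators of the surface group can be
prescribed freely. Suppose that these surfaces represent fewer than
$\cont$ classes in $H_2(\GG)$. A category argument then gives a single
finitely presented group $P$ that makes an open set of them homologous to
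a fixed surface. By generic smoothness, more than half of the
infinitesimal deformations of the surface extend to $P$, up to a bounded
error. This is Proposition~\ref{prop:lifting}.

On the other hand, the deformations that extend are isotropic for the
cup product. For a self-dual coefficient module they therefore fill at
most half of the first cohomology of the surface. In case~(i), the trace
form supplies self-dual modules, and Cartan's criterion shows that they
are large enough to give a contradiction. In case~(ii), we use instead
the rank formula \eqref{eq:rank}. It says that jets of vector fields
behave, up to an error $O(N^{n-1})$, like copies of a self-dual module,
the division ring of fractions of a nilpotent group algebra.

The cup-product form is Goldman's \cite{Goldman}, and its relation to the
second homology of linear groups is explained in \cite{Pappas}. Baire
category was applied to the homology of a completion in \cite{IMprop}.
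The rank formula is in the spirit of L\"uck approximation and of the
twisting theorems in \cite{Lueck,BJ}, and the independence property
behind it is modeled on Hughes's condition \cite{Hughes}.

Section~\ref{sec:targets} reduces the theorem to a statement about free
groups. Section~\ref{sec:surfaces} constructs the surfaces and lifts
their deformations, and Section~\ref{sec:detector} contains the isotropy
bound. Case~(i) is proved in Section~\ref{sec:linear}. The rank formula
occupies Section~\ref{sec:jets}, and case~(ii) follows in
Section~\ref{sec:formal}. Examples are collected in
Section~\ref{sec:examples}.

\section{Presenting the targets}
\label{sec:targets}

Let $\GG$ be $\Lin$ or $\DD$. For $N\geq2$, write $\GG_N$ for its image in
$\GL_r(\OO/\mm^N)$ or $\Aut(\OO/\mm^N)$, respectively. These unipotent
complex algebraic groups form a tower of surjections with limit $\GG$.
Their Lie algebras are
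\[
 \gl_N=M_r(\mm/\mm^N),\qquad\text{respectively}\qquad
 \gl_N=\bigoplus_{i=1}^n(\mm^2/\mm^N)\,\partial_i.
\]
A subscript $N$ on a map to $\GG$ denotes its composite with the
projection to $\GG_N$.

In case~(i), the image of $\rho$ contains a finitely generated
non-solvable subgroup, since solvable subgroups of $\GL_r$ over a field
have bounded derived length. In either case we may thus choose a free
group $F$ on $a_1,\ldots,a_d$, with $d\geq2$, and a map $F\to\pi_1X$ such
that the composite $F\to\GG$ has non-solvable or thick image. We denote
this composite by $\rho$ as well.

Let $G_N\subseteq\GG_N$ be the Zariski closure of $\rho_N(F)$, and let
$L_N$ be its Lie algebra. It is generated by the elements
$\log\rho_N(a_i)$, so
\begin{equation}\label{eq:beta}
 \dim L_N/\gamma_bL_N\leq\beta(b):=d+d^2+\cdots+d^{b-1}.
\end{equation}
Put $\hF=\varprojlim F/\gamma_kF$ and
$\hF_k=\ker(\hF\to F/\gamma_kF)$. With the inverse limit topology, $\hF$
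is a Polish space without isolated points. The following fact is
standard.

\begin{lemma}\label{lem:commutators}
For each $k\geq1$ there is a continuous map $w\mapsto(u_1,\ldots,u_d)$
from $\hF_{k+1}$ to $(\hF_k)^d$ such that
$w=[a_1,u_1]\cdots[a_d,u_d]$. Consequently $\hF_k=\gamma_k\hF$.
\end{lemma}

\begin{proof}
For every element of $\gamma_{j+1}F/\gamma_{j+2}F$, fix an expression
$\prod_i[a_i,v_i]$ with $v_i\in\gamma_jF$. Begin with $u_i=1$. If the
equation holds modulo $\hF_{j+1}$, multiply the $u_i$ by the $v_i$ attached
to the error. The equation then holds modulo $\hF_{j+2}$. This correction
depends only on $w$ modulo $\hF_{j+2}$, so the process converges and its
limit is continuous in $w$. The last assertion follows by induction
on~$k$.
\end{proof}

In particular, $\rho$ has a unique extension $\widehat\rho:\hF\to\GG$, and
each $\widehat\rho_N$ is locally constant with image $\rho_N(F)$.

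\begin{lemma}[Reduction to the free group]\label{lem:reduction}
If the image of $H_2(\widehat\rho):H_2(\hF)\to H_2(\GG)$ has dimension at
least $\cont$, then \eqref{eq:main} and \eqref{eq:groups} hold.
\end{lemma}

\begin{proof}
The group $\GG_N$ is nilpotent and uniquely divisible, so $B\GG_N$ is
$R$-complete \cite[Chapter~V]{BK}. Completing the maps $X\to B\GG_N$ gives
\[
 h:\comp X\longrightarrow
 \operatorname*{holim}_N\comp{(B\GG_N)}\simeq B\GG,
\]
and $h\eta_X$ induces the given homomorphism $\pi_1X\to\GG$. Since
$\comp{(BF)}\simeq B\hF_R$ by \cite[IV.5.3]{BK}, there are maps
$B\hF\to B\hF_R\to\comp X$. Their composite with $h$ induces an extension
of $\rho$ to $\hF$, which must be $\widehat\rho$. Thus the image of
$H_2(h)$ has dimension at least $\cont$. The map $H_2(h\eta_X)$ factors
through the homology of a countable group, so its image is countable.
This proves \eqref{eq:main}.

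In the same way $\widehat\rho$ factors through $\widehat\pi_R$, which
gives the lower bound in \eqref{eq:groups}. The upper bound holds because
$\widehat\pi_R$ has cardinality at most $\cont$.
\end{proof}

\section{Surface cycles and their deformations}
\label{sec:surfaces}

Fix $t=d+2$ and $g=t+d$, so that
\begin{equation}\label{eq:genus}
 g+1=2t-1.
\end{equation}
Let $\Pi=\langle p_1,q_1,\ldots,p_g,q_g\mid\prod_j[p_j,q_j]\rangle$, with
fundamental class $[\Pi]\in H_2(\Pi)$. Write $s_1,\ldots,s_{2t}$ for the
first generators $p_1,q_1,\ldots,p_t,q_t$.

For $z\in\hF^{2t}$, apply Lemma~\ref{lem:commutators} with $k=1$ to the
inverse of $[z_1,z_2]\cdots[z_{2t-1},z_{2t}]$. The resulting elements
$u_i(z)$ define a homomorphism
\begin{equation}\label{eq:surfaces}
 \phi_z:\Pi\longrightarrow\hF,\qquad
 s_j\longmapsto z_j,\quad p_{t+i}\longmapsto a_i,\quad
 q_{t+i}\longmapsto u_i(z),
\end{equation}
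which depends continuously on $z$. Set
\[
 c(z)=(\widehat\rho\phi_z)_*[\Pi]\in H_2(\GG).
\]
We shall prove that $c$ takes $\cont$ distinct values. Since $\Q$ is
countable, this is enough to apply Lemma~\ref{lem:reduction}.

A \emph{test triple} $(P,\iota,\iota')$ consists of a finitely presented
group $P$ and homomorphisms $\iota,\iota':\Pi\to P$ such that
$\iota_*[\Pi]=\iota'_*[\Pi]$ in $H_2(P)$. There are countably many of
them up to isomorphism. For a left $P$-module $M$, put
\[
 Z_0(M)=\{\delta\in Z^1(P;M):\delta\iota'=0\},\qquad
 \ev(\delta)=\bigl(\delta(\iota s_j)\bigr)_{j}\in M^{2t}.
\]
A homomorphism $\psi:P\to\GG_N$ makes $\gl_N$ a $P$-module through the
adjoint action.

\begin{proposition}[Lifting deformations]\label{prop:lifting}
Suppose that $c$ takes fewer than $\cont$ values. Then there are a test
triple $(P,\iota,\iota')$, an integer $b\geq1$, and a homomorphism
$\psi:P\to\GG$ such that, for every $N$:
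\begin{enumerate}
\item[(a)] $\psi_N\iota(\Pi)\subseteq G_N$;
\item[(b)] every element of $(\gamma_bL_N)^{2t}$ equals $\ev(\delta)$ for
some $\delta\in Z_0(\gl_N)$ with $\delta\iota(\Pi)\subseteq L_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a test triple $\tau$, let $E_\tau$ be the set of pairs $(z,z')$ such
that, for every $N$, there is a homomorphism $\chi:P\to\GG_N$ with
\[
 \chi\iota=\widehat\rho_N\phi_z,\qquad
 \chi\iota'=\widehat\rho_N\phi_{z'}.
\]
For fixed $N$, this condition is locally constant in $(z,z')$. Hence
$E_\tau$ is closed.

If $c(z)=c(z')$, then $(z,z')$ lies in some $E_\tau$. Indeed, $\GG$ is a
filtered colimit of finitely presented groups under $\Pi*\Pi$, and
homology commutes with filtered colimits. Mycielski's theorem states
that, for a meager binary relation on a nonempty perfect Polish space,
there is a Cantor set no two distinct points of which are related
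\cite[Theorem~19.1]{Kechris}. If every $E_\tau$ were nowhere dense, $c$
would therefore be injective on a Cantor set. So some $E_\tau$ has an
interior point. Fix this $\tau$, and choose $z^0$, $z'$ and $b$ with
\[
 U\times\{z'\}\subseteq E_\tau,\qquad U=(\hF_b)^{2t}z^0.
\]

Fix $N$ and put $U_N=(\gamma_bG_N)^{2t}\widehat\rho_N(z^0)$, a smooth
irreducible variety. Let $W_N\subseteq\Hom(P,\GG_N)$ be the reduced closed
subvariety of those $\chi$ for which
\[
 \chi\iota'=\widehat\rho_N\phi_{z'},\qquad
 \chi\iota(\Pi)\subseteq G_N,\qquad
 (\chi\iota s_j)_j\in U_N.
\]
The morphism $W_N\to U_N$, $\chi\mapsto(\chi\iota s_j)_j$, has image
containing $\widehat\rho_N(U)$. This set is Zariski dense, because
$\rho_N(\gamma_bF)$ is dense in $\gamma_bG_N$. Some irreducible component
of $W_N$ thus dominates $U_N$. By generic smoothness in characteristic
zero, the differential is onto at some point $\chi\in W_N$.

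A tangent vector to $W_N$ at $\chi$ is a homomorphism
$y\mapsto(1+\varepsilon\delta(y))\chi(y)$ with $\varepsilon^2=0$. Here
$\delta$ is a cocycle, and the equations of $W_N$ give $\delta\iota'=0$
and $\delta\iota(\Pi)\subseteq L_N$. In these coordinates the tangent
space of $U_N$ is $(\gamma_bL_N)^{2t}$, and the differential is $\ev$.
Therefore the set $S_N\subseteq\Hom(P,\GG_N)$ of homomorphisms satisfying
(a) and (b) at level $N$ is nonempty.

The set $S_N$ is constructible by Chevalley's theorem. Since
$L_{N+1}\to L_N$ is onto, projection carries $S_{N+1}$ into $S_N$. By
Lemma~\ref{lem:compactness}, the limit $\varprojlim S_N$ has a point
$\psi$.
\end{proof}

\section{The cup-product detector}
\label{sec:detector}

Let $M$ be a $\Q\Pi$-module with an invariant $\Q$-bilinear pairing $B$
taking values in a rational vector space. For
$\delta,\delta'\in Z^1(\Pi;M)$, put
\[
 \omega(\delta,\delta')=\bigl\langle B(\delta\cup\delta'),[\Pi]\bigr\rangle.
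\]

\begin{lemma}[Isotropy]\label{lem:isotropy}
Let $(P,\iota,\iota')$ be a test triple, and let $M$ be a $\Q P$-module
with a $P$-invariant pairing $B$. Then
$\omega(\delta\iota,\delta'\iota)=0$ for all $\delta,\delta'\in Z_0(M)$.
\end{lemma}

\begin{proof}
The cocycle $B(\delta\cup\delta')$ on $P$ has trivial coefficients, so it
takes the same value on $\iota_*[\Pi]$ and on $\iota'_*[\Pi]$. Its
pullback along $\iota'$ is zero.
\end{proof}

\begin{lemma}[Half dimension]\label{lem:half}
Let $K$ be a division algebra over $\Q$ with an involution. Let $M$ be a
right $K$-vector space of dimension $e<\infty$, with a linear action of
$\Pi$ and an invariant nondegenerate sesquilinear form $B$. If $\omega$
vanishes on a subspace $E\subseteq Z^1(\Pi;M)$, then
\[
 \dim_KE\leq(2t-1)e.
\]
\end{lemma}

\begin{proof}
The form $B$ identifies $M$ with its conjugate dual. Poincar\'e duality
for $\Pi$, together with the universal coefficient theorem over $K$, shows
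that $\omega$ is nondegenerate on $H^1(\Pi;M)$. This space has dimension
at most $2ge$, so the image of $E$ in it has dimension at most $ge$. The
coboundaries have dimension at most $e$. Now use \eqref{eq:genus}.
\end{proof}

\section{The completion map in the linear case}
\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case \textup{(i)}]
Suppose that $c$ takes fewer than $\cont$ values. Choose $P$, $b$ and
$\psi$ as in Proposition~\ref{prop:lifting}, and write $\beta=\beta(b)$.

Fix $N$ and a linear functional $\lambda$ on $\OO/\mm^N$. The symmetric
form $B(\xi,\zeta)=\lambda(\tr\xi\zeta)$ on $\gl_N$ is invariant under
$\GG_N$. Let $M$ be the quotient of $L_N$ by the radical of $B|_{L_N}$, and
put $e=\dim M$. By (a), $M$ is a $\Pi$-module, and it carries an invariant
nondegenerate form.

Consider the cocycles $\delta\iota$, where $\delta\in Z_0(\gl_N)$ and
$\delta\iota(\Pi)\subseteq L_N$. Let $E\subseteq Z^1(\Pi;M)$ be the space
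of their images. By Lemma~\ref{lem:isotropy}, $\omega$ vanishes on $E$. By
(b) and \eqref{eq:beta}, evaluation at $s_1,\ldots,s_{2t}$ maps $E$ onto a
space of dimension at least $2t(e-\beta)$. Lemma~\ref{lem:half} gives
\[
 2t(e-\beta)\leq(2t-1)e,\qquad\text{that is,}\qquad e\leq e_0:=2t\beta.
\]
The bound $e_0$ depends on neither $N$ nor $\lambda$.

The radical of an invariant form is an ideal, so $M$ is a nilpotent Lie
algebra of dimension at most $e_0$. Hence $\gamma_{e_0+1}L_N$ lies in the
radical. As $\lambda$ was arbitrary, $\tr\xi\zeta=0$ for all
$\xi,\zeta\in\gamma_{e_0+1}L_N$.

Let $\mathfrak l\subseteq M_r(\OO)$ be the complex Lie algebra generated by
the elements $\log\rho(a_i)$. It maps onto every $L_N$, so the trace form
vanishes identically on $\gamma_{e_0+1}\mathfrak l$. By Cartan's
criterion, applied over the fraction field of $\OO$, this ideal is
solvable. Thus $\mathfrak l$ is solvable. Its derived length bounds those
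of all $L_N$, hence those of all $G_N$, and hence that of $\rho(F)$. This
contradicts the choice of $F$. Therefore $c$ takes $\cont$ values, and
Lemma~\ref{lem:reduction} applies.
\end{proof}

\section{A rank formula for jets}
\label{sec:jets}

From now on $\GG=\DD$. For $k\geq1$, let
\[
 \DD(k)=\{f\in\DD:f(x_i)\equiv x_i\bmod\mm^{k+1}\text{ for all }i\}.
\]
Thus $\DD(1)=\DD$ and $\GG_N=\DD/\DD(N-1)$. Let $\Delta\subseteq\DD$ be
finitely generated, and put $\Delta_k=\Delta/(\Delta\cap\DD(k))$. This
group is finitely generated, torsion-free and nilpotent. Its group algebra
$\C\Delta_k$ is therefore a Noetherian domain, with a division ring of
fractions $K_k$.

For a matrix $A$ over $\C\Delta$, let $r_k(A)$ be its rank over $K_k$, and
set $r(A)=\max_kr_k(A)$. Through the adjoint action, $A$ also defines a
linear map $A_N$ between finite powers of $\gl_N$.

\begin{proposition}[Rank formula]\label{prop:rank}
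For every matrix $A$ over $\C\Delta$,
\begin{equation}\label{eq:rank}
 r(A)\dim\gl_N-O(N^{n-1})\leq\rank A_N\leq r(A)\dim\gl_N.
\end{equation}
\end{proposition}

The upper bound is Lemma~\ref{lem:upper}, applied to the unipotent
$\Delta_{N-1}$-module $\gl_N$. For the lower bound, we view
diffeomorphisms as differential operators of infinite order.

Let $\cA_k$ be the space of all formal series
\[
 \sum_{|\alpha|\geq(k+1)|\beta|}c_{\alpha\beta}\,x^\alpha\partial^\beta,
 \qquad c_{\alpha\beta}\in\C,
\]
where $\alpha$ and $\beta$ are now multi-indices. Give
$x^\alpha\partial^\beta$ the \emph{degree} $|\alpha|-|\beta|$. Each degree
contains finitely many of the admissible monomials, and degree zero
contains only $1$. These series act faithfully on $\OO$ and preserve every
$\mm^N$. We have
\begin{equation}\label{eq:product}
 x^\alpha\partial^\beta\cdot x^{\alpha'}\partial^{\beta'}
 =x^{\alpha+\alpha'}\partial^{\beta+\beta'}
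 +\sum_{\nu\neq0}c_\nu\,x^{\alpha+\alpha'-\nu}\partial^{\beta+\beta'-\nu},
\end{equation}
with finitely many $\nu\in\mathbb N^n$. Hence $\cA_k$ is an algebra,
complete for the degree filtration, and
$\OO\subseteq\cA_{k+1}\subseteq\cA_k$.

The graded algebra $\gr\cA_k$ is a subalgebra of the Weyl algebra, so it
is a domain. Filtering it further by order gives the algebra of the
finitely generated monoid $\{(\alpha,\beta):|\alpha|\geq(k+1)|\beta|\}$.
It follows that $\gr\cA_k$, and then $\cA_k$, is a left and right
Noetherian domain.

If $f\in\DD(k)$ and $\varphi_i=f(x_i)-x_i$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
 f=\sum_\beta\frac{\varphi^\beta}{\beta!}\,\partial^\beta\in\cA_k,
\end{equation}
and $f-1$ has positive degree. The algebra $\cA_k$ is the closure in
$\cA_1$ of $\sum_j\mm^{(k+1)j}\mathrm{Diff}^{\leq j}$, where
$\mathrm{Diff}^{\leq j}$ denotes the differential operators of order at
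most $j$. It is therefore normalized by $\DD$. Conjugation by $\DD$ is
trivial on $\gr\cA_k$, by the case $k=1$ of \eqref{eq:taylor}.

\begin{lemma}[Independence]\label{lem:independence}
Elements of $\DD$ that are distinct modulo $\DD(k)$ are left linearly
independent over $\cA_k$.
\end{lemma}

\begin{proof}
We first show that elements $f_j\in\DD(k)$ that are distinct modulo
$\DD(k+1)$ are independent over $\cA_{k+1}$. Give $x^\alpha\partial^\beta$
the \emph{weight} $|\alpha|-(k+1)|\beta|$. For $0\neq a\in\cA_k$, let
$\sigma(a)\in\C[[x,\xi]]$ be its part of least weight, with $\partial$
replaced by commuting variables $\xi$. In \eqref{eq:product}, the term
indexed by $\nu$ has weight $k|\nu|$ more than the first term. Hence
$\sigma$ is multiplicative.

On $\cA_{k+1}$ the weight is at least $|\beta|$, so each weight contains
finitely many monomials. Thus $\sigma(a)$ is a polynomial for
$a\in\cA_{k+1}$. On the other hand, \eqref{eq:taylor} shows that $f_j$ has
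least weight zero, with
\[
 \sigma(f_j)=e^{\ell_j},\qquad
 \ell_j=\sum_i\overline\varphi_{j,i}(x)\,\xi_i.
\]
Here $\overline\varphi_{j,i}$ is the part of degree $k+1$ of
$f_j(x_i)-x_i$. The $\ell_j$ are distinct polynomials without constant
term. The part of least weight in a nontrivial relation $\sum a_jf_j=0$
would be a relation $\sum\sigma(a_j)e^{\ell_j}=0$ over a nonempty set of
indices. This is impossible, because such exponentials are linearly
independent over the polynomial ring.

The lemma is clear for $k=1$. Assume it for $k$, and consider a relation
over $\cA_{k+1}$ among elements that are distinct modulo $\DD(k+1)$. Group
its terms by cosets $\DD(k)f$. Each group has the form
$(\sum_ja_jf_j)f$, with $f_j\in\DD(k)$ and $\sum_ja_jf_j\in\cA_k$. These
sums vanish by induction, and then each $a_j$ vanishes by the first part.
\end{proof}

\begin{lemma}[Small kernels]\label{lem:kernel}
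If $0\neq a\in\cA_1$, then the kernel of $a$ on $\OO/\mm^N$ has dimension
$O(N^{n-1})$.
\end{lemma}

\begin{proof}
We can write $a(x^\mu)=\sum_\nu Q_\nu(\mu)x^{\mu+\nu}$, where
$\nu\in\Z^n$ and the $Q_\nu$ are polynomials. Order $\Z^n$ by the sum
$|\nu|$ of the coordinates and then lexicographically, and let $\nu$ be
least with $Q_\nu\neq0$. The monomials $x^\mu$ with $Q_\nu(\mu)\neq0$ and
$|\mu|<N-|\nu|$ have images with distinct lowest terms in $\OO/\mm^N$.
These images are linearly independent. Only $O(N^{n-1})$ exponents with
$|\mu|<N$ fail one of the two conditions.
\end{proof}

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:rank}]
Choose $k$ with $r_k(A)=r(A)$. After passing to a submatrix, we may assume
that $A$ is square, of size $m=r(A)$, and invertible over $K_k$. We must
show that $\dim\ker A_N=O(N^{n-1})$.

Put $\cB=\sum_{f\in\Delta}\cA_kf\subseteq\cA_1$. By
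Lemma~\ref{lem:independence}, this ring is a crossed product of $\cA_k$
with the polycyclic group $\Delta_k$. It is therefore Noetherian on both
sides \cite[Theorem~1.5.12]{MR}, and it is a domain because $\cA_1$ is.
Filter $\cB$ by the degree of the coefficients in $\cA_k$. This filtration
is separated. The elements of $\Delta\cap\DD(k)$ have leading term $1$,
and $\Delta$ acts trivially on $\gr\cA_k$. Hence
\begin{equation}\label{eq:graded}
 \gr\cB\cong\gr\cA_k\otimes_\C\C\Delta_k.
\end{equation}

Identify vector fields with $\OO^n$. By the chain rule,
$\Ad f=J_f\circ f$, where $f$ acts on each coordinate and
$J_f\in\GL_n(\OO)$ is congruent to $1$ modulo $\mm$. Thus $A$ acts on
$m$-tuples of vector fields by a matrix $\widetilde A\in M_{mn}(\cB)$. The
degree-zero part of $\widetilde A$ in \eqref{eq:graded} is
$\overline A\otimes I_n$, where $\overline A$ is the image of $A$ over
$\C\Delta_k$.

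The matrix $\overline A$ is injective on columns, and $\gr\cB$ is a free
$\C\Delta_k$-module. Comparing leading terms shows that $\widetilde A$ is
injective on $\cB^{mn}$. It is therefore invertible over the division ring
of fractions of $\cB$. Clearing denominators on the left gives
\[
 C\widetilde A=aI,\qquad C\in M_{mn}(\cB),\quad 0\neq a\in\cB.
\]
This identity holds on $(\OO/\mm^N)^{mn}$, which contains $\gl_N^m$. So
$\ker A_N$ lies in the sum of $mn$ copies of the kernel of $a$, and
Lemma~\ref{lem:kernel} finishes the proof.
\end{proof}

\section{The completion map for formal diffeomorphisms}
\label{sec:formal}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case \textup{(ii)}]
Suppose again that $c$ takes fewer than $\cont$ values. Choose $P$, $b$
and $\psi$ as in Proposition~\ref{prop:lifting}, and apply
Section~\ref{sec:jets} to $\Delta=\psi(P)$.

A cocycle on $P$ is determined by its values on a finite set of, say, $q$
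generators. Its value on any word is a $\Z P$-linear expression in these
values, given by Fox derivatives. Form the matrix $A$ whose rows are these
expressions for the $2t$ words $\iota s_j$, followed by those for the
relators of $P$ and for the images under $\iota'$ of the generators of
$\Pi$. For every $P$-module $M$ and every $v\in M^{2t}$,
\begin{equation}\label{eq:fox}
 v\in\ev Z_0(M)\quad\Longleftrightarrow\quad(v,0)\in A(M^q).
\end{equation}
Regard $A$ as a matrix over $\C\Delta$, and choose $k$ with
$r_k(A)=r(A)$.

The $\C$-linear involution $f\mapsto f^{-1}$ of $\C\Delta_k$ extends to an
involution $*$ of $K_k$. Let $P$ act on $M=K_k$ by left multiplication.
The sesquilinear form $B(y,y')=y^*y'$ is invariant and nondegenerate. By
Lemmas~\ref{lem:isotropy} and~\ref{lem:half}, the restrictions
$\delta\iota$ of the cocycles $\delta\in Z_0(K_k)$ span a space of
dimension at most $2t-1$. Hence $\ev:Z_0(K_k)\to K_k^{2t}$ is not onto.

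By \eqref{eq:fox}, there is an index $j\leq2t$ such that the standard
column $\mathbf e_j$ is not in the image of $A$ over $K_k$. Let $A'$ be
$A$ with this column appended. Then
\[
 r(A')\geq r_k(A')=r(A)+1.
\]
Let $V_N$ be the space of those $\xi\in\gl_N$ for which $\mathbf e_j\xi$
lies in the image of $A_N$. Use the upper bound in \eqref{eq:rank} for $A$
and the lower bound for $A'$. This gives
\[
 \dim V_N=\dim\gl_N-\bigl(\rank A'_N-\rank A_N\bigr)=O(N^{n-1}).
\]
But $V_N$ contains $\gamma_bL_N$, by \eqref{eq:fox} and
Proposition~\ref{prop:lifting}(b). It follows from \eqref{eq:beta} that
\[
 h_{\rho(F)}(N)=\dim L_N\leq\beta(b)+\dim V_N=O(N^{n-1}).
\]
This contradicts thickness. Therefore $c$ takes $\cont$ values, and
Lemma~\ref{lem:reduction} applies.
\end{proof}

\section{Examples and sharpness}
\label{sec:examples}

\begin{example}[Torelli groups]
Let $\mathrm{IA}_m$ be the group of automorphisms of a free group of rank
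$m$ that act trivially on its abelianization. The Magnus representation
\[
 \mathrm{IA}_m\longrightarrow\GL_m\bigl(\Z[t_1^{\pm1},\ldots,t_m^{\pm1}]\bigr)
\]
is trivial at $t_i=1$, so the substitution $t_i=1+x_i$ makes it a
homomorphism to $\Lin$. On the pure braid group it is the Gassner
representation, which is faithful for three strands
\cite[Chapter~3]{Birman}. Its image is thus non-solvable for $m\geq3$. Its
restriction to the Torelli group $\mathcal I_{h,1}\subseteq\mathrm{IA}_{2h}$
of a surface of genus $h\geq3$ with one boundary component also has
non-abelian free subgroups in its image \cite{CP}. So all these groups
satisfy \eqref{eq:groups}, and every space having one of them as
fundamental group is $R$-bad for all $R\subseteq\Q$.

For $m\geq4$ and $h\geq4$, their commutator subgroups are finitely
generated \cite{EH,CEP}. Every metabelian quotient is then polycyclic, and
there is no lamplighter quotient to use. The same phenomenon occurs for
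finitely presented groups. Since polycyclic groups are finitely presented,
finitely many of the relators of $\mathrm{IA}_4$ define a group that maps
onto $\mathrm{IA}_4$ and has the same maximal metabelian quotient. This
group still satisfies \eqref{eq:groups}.
\end{example}

\begin{example}[Groups of Cartan type]
The volume-preserving ($n\geq2$), symplectic and contact subgroups of
$\DD$, like $\DD$ itself, have jet groups whose dimension has order $N^n$.
A finitely generated group whose jet groups have bounded codimension in
one of these is thick, so Theorem~\ref{thm:main} applies to it.

For $n=1$, let $G\subseteq\DD$ consist of the series with rational
coefficients. Its Lie algebra $x^2\Q[[x]]\,\partial$ has two-dimensional
continuous cohomology in every positive degree \cite{Goncharova}, and all
its proper continuous quotients are finite-dimensional. Two non-commuting
elements of $G$ generate a thick group, and $\widehat\rho$ takes values in
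$G$. The proof in Section~\ref{sec:formal} therefore gives
\[
 \dim_\Q H_2(G)=\cont.
\]
\end{example}

\begin{example}[Sharpness]
Put $u=1+s-s^2$, and let
\[
 \Lambda=\Z[s^{\pm1},u^{-1}]\rtimes\langle s,u\rangle.
\]
For a real valuation $v$ on this ring that is nonnegative on $\Z$, the
vector $(v(s),v(u))$ is a nonnegative multiple of $(1,0)$, $(0,1)$ or
$(-1,-2)$. No two of these directions are opposite, so $\Lambda$ is
finitely presented \cite{BS}. By \cite{IMmetabelian}, the map
$H_2(\Lambda)\to H_2(\widehat\Lambda_\Q)$ is onto.

Substitute $s=1+x$. An element $(m,w)$ of $\Lambda$ then gives the matrix
and the formal diffeomorphism
\[
 \begin{pmatrix}w&xm\\0&1\end{pmatrix},\qquad
 (x,y)\longmapsto(x,\,wy+x^2m).
\]
In both realizations, the dimension of the Zariski closure modulo $\mm^N$
grows linearly in $N$. So for \eqref{eq:groups} it is not enough in~(i)
that these dimensions be unbounded. Likewise, growth of order exactly
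$N^{n-1}$ is not enough in~(ii) when $n=2$.
\end{example}

\appendix

\section{Auxiliary results}
\label{app:auxiliary}

\begin{lemma}[Countable compactness]\label{lem:compactness}
Let $S_N$, for $N\geq2$, be nonempty constructible subsets of a tower of
complex varieties, each mapping into the preceding one. Then
$\varprojlim S_N\neq\varnothing$.
\end{lemma}

\begin{proof}
A decreasing sequence of nonempty constructible subsets of a complex
variety has nonempty intersection. Indeed, the closures stabilize, every
term then contains a dense open subset of the stable closure, and $\C$ is
uncountable. Apply this to the images of the $S_N$ in $S_2$, which are
constructible by Chevalley's theorem, and choose a point in all of them.
Replace the remaining $S_N$ by their fibers over this point, and repeat.
\end{proof}

The next lemma is an algebraic form of a special case of the twisting
theorem in \cite{Lueck}.

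\begin{lemma}[Unipotent specialization]\label{lem:upper}
Let $\Lambda$ be a finitely generated torsion-free nilpotent group, and
let $K$ be the division ring of fractions of $\C\Lambda$. Let $A$ be a
matrix over $\C\Lambda$ of rank $m$ over $K$, and let $M$ be a
finite-dimensional unipotent $\C\Lambda$-module. Then the map induced by
$A$ on powers of $M$ has rank at most $m\dim M$.
\end{lemma}

\begin{proof}
For a finitely generated right $\C\Lambda$-module $T$, we first check that
\begin{equation}\label{eq:coinvariants}
 \dim_K(T\otimes_{\C\Lambda}K)\leq\dim_\C(T\otimes_{\C\Lambda}\C).
\end{equation}
Let $I$ be the augmentation ideal. A square matrix over $\C\Lambda$ whose
augmentation is invertible acts injectively on columns over each
$I^j/I^{j+1}$. Since $\bigcap_jI^j=0$ by \cite{Jennings}, it is injective
over $\C\Lambda$, and hence invertible over $K$. Applying this to the
square submatrices of a presentation matrix of $T$ gives
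\eqref{eq:coinvariants}.

Now let $A$ have $p$ rows, and let $T$ be its cokernel on free right
modules. The cokernel of $A$ on powers of $M$ is
\[
 T\otimes_{\C\Lambda}M=(T\otimes_\C M)\otimes_{\C\Lambda}\C,
\]
where $\Lambda$ acts diagonally on $T\otimes_\C M$. As $M$ is unipotent,
this diagonal module has a filtration with $\dim M$ quotients, each
isomorphic to $T$. Since $K$ is flat, its extension to $K$ has dimension
$(p-m)\dim M$. By \eqref{eq:coinvariants}, the cokernel has at least this
dimension, which is the assertion.
\end{proof}

\end{document}
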